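\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Main}{Main Theorem}

\newcommand{\Q}[1]{\mathbb{Q}(\sqrt{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frakO}{\mathfrak{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\qf}[1]{\left\langle #1 \right\rangle}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\comega}{\conj\omega}
\newcommand{\cpi}{\conj\pi}
\newcommand{\binlattice}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title[2-Universal Hermitian Lattices of Small Rank]
{A short proof of the classification of 2-universal Hermitian lattices
of rank at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.-H.~Kim and P.-S.~Park listed the positive definite ternary and
quaternary Hermitian lattices over imaginary quadratic fields which
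represent every positive definite binary one. We prove their theorem
without escalation, local representation theory or tables of class
numbers.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem every positive integer is a sum of four squares.
Mordell \cite{Mordell} proved that every positive definite binary
quadratic form with integral matrix is a sum of five squares of integral
linear forms. In today's language the first sum is \emph{universal} and
the second is \emph{$2$-universal}. The other $2$-universal quinary forms
were determined in \cite{KKO}.

The same questions arise for Hermitian lattices over imaginary quadratic
fields. The universal binary lattices were found by Earnest and
Khosravani \cite{EK}, Iwabuchi \cite{Iwabuchi}, and J.-H.~Kim and Park
\cite{JKP}. Their universality was later given shorter proofs by Kominers
\cite{Kominers} and Park \cite{Park}. For local and indefinite lattices
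see Hu and Lourdeaux \cite{HL}. The subject of this paper is the following
theorem of M.-H.~Kim and Park \cite{KP}. Here $\omega$ is
$\frac{1+\sqrt{-m}}2$ if $m\equiv3\pmod 4$, and $\sqrt{-m}$ otherwise.

\begin{Main}
Let $m$ be a square-free positive integer. A positive definite integral
Hermitian lattice of rank at most $4$ over $\Q{-m}$, free or not, is
$2$-universal if and only if $m\in\{1,2,3,7,11\}$ and it represents a
lattice in the corresponding row of the table
\[
\begin{array}{lll}
\text{field} & \text{ternary} & \text{quaternary}\\ \hline \\[-2ex]
\Q{-1} & \qf{1,1,1} & \qf{1,1}\perp\binlattice2112\\[3ex]
\Q{-2} & & \qf{1,1}\perp\binlattice{2}{-1+\omega}{-1+\comega}{2}\\[3ex]
\Q{-3} & \qf{1,1,1},\ \qf{1,1,2}\quad & \\[1ex]
\Q{-7} & \qf{1,1,1} & \\[1ex]
\Q{-11}\quad & & \qf{1,1}\perp\binlattice{2}{\omega}{\comega}{2}.
\end{array}
\]
\end{Main}

Each of the seven lattices has discriminant $1$ or an inert prime, so it
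lies in no larger integral lattice of the same rank. Hence there are
exactly four $2$-universal ternary lattices, and exactly three
$2$-universal quaternary lattices containing none of them.

The only earlier proof known to us is that of \cite{KP}. It produces
candidates by escalation and discards them one at a time, with separate
lists for nonfree lattices. The survivors are treated individually, using
local representation theorems of Gerstein and Johnson, classification
results of Otremba, Schiemann and Zhu, and a further enumeration of a
genus by means of Hermite's constant $\gamma_6$.

We replace the escalation by one unimodular binary lattice. It splits off
from any $2$-universal lattice and settles the necessity for all
$m\ne1,3,7$ at once (section \ref{sec:split}). We replace the local theory
and the class numbers by three short lemmas on maximal lattices (section
\ref{sec:max}). The ternary lattices are then treated in section
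\ref{sec:ternary}, and the three quaternary lattices are treated together
in section \ref{sec:quaternary}. This also repairs two steps of \cite{KP}
(Remark \ref{rmk:gaps}). The finiteness theorems of \cite{KP} come as a
by-product (section \ref{sec:finite}). Beyond textbook algebra and
Lagrange's theorem, we quote only the values of Hermite's constants
$\gamma_4$ and $\gamma_6$.

Several of the ideas are old. Splitting off unimodular sublattices is a
usual device in the study of $n$-universal quadratic forms; see for
instance \cite{PVYY}. Embedding a given form in one of small discriminant
and then applying reduction theory is the method of Dirichlet's proof of
the three square theorem and of \cite{Mordell}. Lemma \ref{lem:max}
belongs to the theory of maximal lattices \cite{Shimura}, and the
classifications in Lemmas \ref{lem:binary} and \ref{lem:ternary} are known
(see \cite{Hoffmann,Schiemann} and the references in \cite{KP}); we prove
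all three directly. From \cite{KP} we take the test lattices for
$m=1,3,7$, and the observation, used there for $m=7,11$, that a binary
sublattice of a ternary lattice satisfies a linear congruence modulo any
prime. Our use of that congruence is a form of Kneser's neighbor method
\cite{Kneser}.


\section{Notations and Symbols}

Write $E=\Q{-m}$ and $\frakO=\Z[\omega]$. Let $D$ be the absolute value of
the discriminant of $E$, and put $N(\alpha)=\alpha\conj\alpha$. An integer
\emph{is a norm} if it lies in $N(\frakO)$. Since $N(\alpha)\ge D/4$ for
$\alpha\in\frakO\setminus\Z$, one sees that $2$ is a norm only for
$m=1,2,7$, and $3$ only for $m=2,3,11$.

All Hermitian spaces $(V,H)$ over $E$ are positive definite. The form $H$
is linear in the first variable, and $H(x)$ stands for $H(x,x)$.

\begin{Def}
A \emph{lattice} is a finitely generated $\frakO$-submodule $L$ of a
Hermitian space such that $H(L,L)\subseteq\frakO$. It is a lattice
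\emph{on} $V$ if $EL=V$. Its \emph{dual} is the module
$L^\#=\{x\in EL : H(x,L)\subseteq\frakO\}$, and $L$ is \emph{unimodular}
if $L^\#=L$.
\end{Def}

\begin{Def}
We write $\ell\to L$, and say that $L$ \emph{represents} $\ell$, if some
$\frakO$-linear map from $\ell$ to $L$ preserves $H$. If this holds for
every lattice $\ell$ of rank $2$, then $L$ is \emph{$2$-universal}.
\end{Def}

By polarization it suffices that the map preserve the values $H(x)$. A
vector $x$ is a \emph{unit vector} if $H(x)=1$, and a \emph{root} if
$H(x)=2$. A free lattice $L$ is described by a Gram matrix, whose
determinant is the \emph{discriminant} $dL$. Diagonal matrices are written
$\qf{a_1,\dotsc,a_n}$, and we put
\[
 I_n=\qf{1,\dotsc,1},\qquad B(b)=\binlattice{2}{b}{\conj b}{2},\qquad A=B(1).
\]
Note that $B(b)\cong B(\conj b)\cong B(\varepsilon b)$ for every unit
$\varepsilon$. Three simple facts will be used repeatedly.

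\begin{enumerate}
\item[(F1)] A unimodular sublattice $P$ of $L$ is an orthogonal summand.
Indeed, the orthogonal projection of $L$ to $EP$ lies in $P^\#=P$.
\item[(F2)] If $L'$ and $L$ are free lattices on the same space, then
$dL'=N(\alpha)\,dL$, where $\alpha\in E^\times$ is the determinant of a
change of basis. If $L'\subseteq L$, then $\alpha\in\frakO$, and $\alpha$
is a unit exactly when $L'=L$.
\item[(F3)] If $K$ has no unit vector, then every root of $I_2\perp K$
lies in $I_2$ or in $K$. Hence, for $b\ne0$, every copy of $B(b)$ in
$I_2\perp K$ lies in $I_2$ or in $K$.
\end{enumerate}


\section{Splitting Method}\label{sec:split}

\begin{Lem}\label{lem:P}
If $m\ne1,3,7$, there is a free unimodular binary lattice $P$ without unit
vectors. One can take $P=B(-1+\omega)$ for $m=2$ and $P=B(\omega)$ for
$m=11$.
\end{Lem}

\begin{proof}
Suppose that $m\not\equiv7\pmod 8$. Put $b=-1+\omega$ for even $m$ and
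$b=\omega$ for odd $m$. Then $N(b)$ is odd, and
\[
 P=\binlattice{2}{b}{\conj b}{(N(b)+1)/2}
\]
has discriminant $1$. The vector $x$ with coordinates $\xi,\eta$ satisfies
\[
 2H(x)=N(2\xi+\conj b\eta)+N(\eta).
\]
The two terms have the same parity, so $H(x)=1$ forces both to be $1$. As
the units are $\pm1$, this gives $2\xi\pm\conj b=\pm1$. That is
impossible, because the coefficient of $\omega$ in $\conj b$ is odd.

Suppose that $m\equiv7\pmod 8$, so that $2\frakO=\frakp\conj\frakp$. Take
$P=\frakp\oplus\conj\frakp$, and give the vector $(\xi,\eta)$ the value
$\frac12(N(\xi)+N(\eta))$. Both summands are unimodular, and $P$ is free
by Steinitz's isomorphism
$\frakp\oplus\conj\frakp\cong\frakO\oplus\frakp\conj\frakp$. The integers
$N(\xi)$ and $N(\eta)$ are even and different from $2$, so there is no
unit vector.
\end{proof}

\begin{Thm}\label{thm:necessary}
Every $2$-universal lattice $L$ of rank at most $4$ represents one of the
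lattices listed for its field in the Main Theorem.
\end{Thm}

\begin{proof}
Let $m\ne1,3,7$. By (F1), $L=P\perp L'$. All unit vectors of $L$ lie in
$L'$, so $I_2\to L'$, and therefore $L\cong I_2\perp P$. By (F3), $A$ is
represented by $I_2$ or by $P$. Both are free of discriminant $1$, so
$dA=3$ is a norm by (F2). Thus $m=2$ or $11$, and $L$ is the listed
lattice.

Let $m=1,3$ or $7$. Then all lattices are free. Write $L=I_2\perp K$. If
$K$ has a unit vector, then $I_3\to L$. Assume that it has none.

If $m=3$, we use $\qf{1,2}\to L$. The orthogonal complement of any unit
vector of $L$ is $\qf1\perp K$, so this lattice has a root. Since $2$ is
not a norm, the root lies in $K$. Thus $\qf{1,1,2}\to L$.

If $m=1$ or $7$, then $3$ is not a norm. By (F2) and (F3), a copy of $A$
in $L$ lies in $K$ and equals $K$. So $L\cong I_2\perp A$, which is listed
for $m=1$.

It remains to exclude $I_2\perp A$ for $m=7$. Identify $A$ with the set of
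vectors in $I_3$ with coordinate sum $0$. The units are $\pm1$, and three
of them cannot have sum $0$. So the only $r\in A$ with $0<H(r)\le3$ are
the permutations of $(1,-1,0)$. Consequently a vector $x\in I_2\perp A$
with $H(x)=3$ either lies in $I_2$, or is the sum of a unit vector and
such a root $r$. Suppose that $x,y$ have the Gram matrix
\[
 \binlattice{3}{1+\omega}{1+\comega}{3},\qquad\text{where } N(1+\omega)=4 .
\]
They are not both in $I_2$, since the determinant $5$ is not a norm. If
exactly one is in $I_2$, then $N(H(x,y))\le3$ by the Cauchy--Schwarz
inequality in $I_2$. If neither is, then $H(x,y)\in\Z$. So no such pair
exists.
\end{proof}


\section{Maximal Lattices}\label{sec:max}

From now on $m\in\{1,2,3,7,11\}$. Then $\frakO$ is Euclidean, all lattices
are free, and $D=4,8,3,7,11$ respectively.

\begin{Def}
A lattice on $V$ is \emph{maximal} if it is contained in no other lattice
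on $V$.
\end{Def}

Every lattice in $V$ lies in a maximal lattice on $V$: adjoin orthogonal
vectors to reach full rank, and then take an overlattice of least
discriminant. If $M$ is maximal, then
\begin{equation}\label{eq:max}
 x\in M^\#\text{ and }H(x)\in\Z\quad\Longrightarrow\quad x\in M,
\end{equation}
because $M+\frakO x$ is again a lattice.

\begin{Lem}\label{lem:max}
Let $\ell$ be a binary lattice, let $k$ be $1$ or an inert prime, and let
$V$ be the space spanned by $\ell\perp\qf{k\,d\ell}$. Then every maximal
lattice $M$ on $V$ has discriminant $k$.
\end{Lem}

\begin{proof}
By (F2), $dM=kN(\alpha)$ for some $\alpha\in E^\times$. Inert primes occur
in $N(\alpha)$ with even exponents. So it suffices to show that $dM$ is a
product of distinct inert primes. By the elementary divisor theorem,
$M^\#/M\cong\bigoplus_j\frakO/\delta_j\frakO$ with $\prod_j\delta_j=dM$.

Let $\pi$ be a prime element dividing $dM$, and choose
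$x\in M^\#\setminus M$ with $\pi x\in M$. Then
$\pi H(x)=H(\pi x,x)\in\frakO$, so $N(\pi)H(x)^2\in\Z$. If $N(\pi)$ were a
rational prime, the rational number $H(x)$ would be an integer, contrary
to \eqref{eq:max}. Hence only inert primes $p$ divide $dM$.

Suppose that $p^2\mid dM$. If $x\in M^\#$ and $p^2x\in M$, then
$H(px)=H(p^2x,x)\in\Z$, and so $px\in M$. Thus no $\delta_j$ is divisible
by $p^2$, and two of them are divisible by $p$. Choose $x,y\in M^\#$ whose
classes in $M^\#/M$ are killed by $p$ and independent over
$\frakO/p\frakO$. Then $pH(\xi x+\eta y)$ is an integer-valued quadratic
form in $(\xi,\eta)\in\frakO^2\cong\Z^4$. Like every such form in three or
more variables, it has a nontrivial zero modulo $p$. This contradicts
\eqref{eq:max}.
\end{proof}

Recall that a Euclidean $\Z$-lattice of rank $r$ and Gram determinant $g$
has a nonzero vector of squared length at most $\gamma_r\,g^{1/r}$, where
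$\gamma_4^4=4$ \cite{KZ} and $\gamma_6^6=64/3$ \cite{Blichfeldt}. Consider
a free $\frakO$-module of rank $n$ and discriminant $d$ in a Hermitian
space, not necessarily integral. Under $\operatorname{Re}H$ it is a
$\Z$-lattice of rank $2n$ with $g=(D/4)^nd^2$. Hence the least nonzero
value $a$ of $H(x)$ on it satisfies
\begin{equation}\label{eq:hermite}
 a^2\le\frac{Dd}{2}\quad\text{if }n=2,\qquad
 a^6\le\frac{D^3d^2}{3}\quad\text{if }n=3 .
\end{equation}

\begin{Lem}\label{lem:binary}
Let $W$ be a binary lattice without unit vectors. Suppose that $dW\le2$,
or that $m=1$ and $dW=3$. Then $W\cong B(b)$, where
\[
\begin{array}{cl}
 dW & (m,b)\\ \hline
 1 & (2,-1+\omega),\ (11,\omega)\\
 2 & (1,-1+\omega),\ (2,\omega),\ (7,\omega)\\
 3 & (1,1).
\end{array}
\]
\end{Lem}

\begin{proof}
Extend a shortest nonzero vector to a basis. The Gram matrix is
$\left(\begin{smallmatrix}a&b\\ \conj b&c\end{smallmatrix}\right)$ with
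$2\le a\le c$, and $a^2\le11$ by \eqref{eq:hermite}. By changing the
second vector we may alter $b$ at will modulo $a$.

If $a=3$, take $b=s+t\omega$ with $s,t\in\{0,\pm1\}$. Then $N(b)\le5$ and
$dW\ge4$, which is excluded. So $a=2$, and we take
$b\in\{0,1,\omega,-1+\omega\}$. Then $N(b)\le3$, and $N(b)\le2$ if $m=1$.
Therefore $2c=dW+N(b)\le5$, so $c=2$ and $N(b)=4-dW$. Up to units and
conjugation, the solutions $b$ are those in the table.
\end{proof}

Let $M$ be a ternary lattice and $w$ a primitive vector of $M^\#$. Put
$w^\perp=\{x\in M: H(x,w)=0\}$. Extend $w$ to a basis of $M^\#$. The last
two vectors of the dual basis of $M$ form a basis of $w^\perp$. The Gram
matrices of dual bases are inverse to each other, so Cramer's rule gives
\begin{equation}\label{eq:cofactor}
 d(w^\perp)=H(w)\,dM .
\end{equation}

\begin{Lem}\label{lem:ternary}
Let $M$ be a maximal ternary lattice of discriminant $k$, where $k=1$ or
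$(m,k)\in\{(1,3),(3,2)\}$. Then one of the following holds:
\begin{enumerate}
\item $M\cong\qf{1,1,k}$;
\item $(m,k)\in\{(1,3),(2,1),(11,1)\}$ and $M\cong\qf1\perp B(b)$, where
$B(b)$ is the lattice of discriminant $k$ in Lemma \ref{lem:binary};
\item $m=7$, and $M$ has a root but no unit vector.
\end{enumerate}
\end{Lem}

\begin{proof}
If $M$ has a unit vector, then (1) or (2) holds by (F1) and Lemma
\ref{lem:binary}. Assume that it has none. Let $w$ be a shortest nonzero
vector of $M^\#$, and put $W=w^\perp$. Since $M^\#$ has discriminant
$1/k$, \eqref{eq:hermite} and \eqref{eq:cofactor} give
\[
 (dW)^6\le D^3k^4/3 .
\]
The right side is $1728<4^6$ if $k=3$, and at most $11^3/3<3^6$ otherwise.
So $dW\le2$ or $dW=k=3$. But $dW=k$ would mean $H(w)=1$, and then $w\in M$
by \eqref{eq:max}. Hence $dW\ne k$. This also rules out $dW=1$, which by
Lemma \ref{lem:binary} occurs only for $m=2,11$, where $k=1$.

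Thus $dW=2$, so $m\in\{1,2,7\}$ and $W\cong B(b)$ with $N(b)=2$. If $m=1$
or $2$, then $b$ divides all four entries of $B(b)$. These form a
$2\times2$ block of a $3\times3$ Gram matrix of $M$, so $b$ divides the
odd number $k$, which is absurd. Therefore $m=7$ and $k=1$, and $w$ is a
root of $M^\#=M$.
\end{proof}


\section{2-Universal Ternary Hermitian Lattices}\label{sec:ternary}

\begin{Thm}\label{thm:13}
The lattice $I_3$ is $2$-universal over $\Q{-1}$ and $\Q{-3}$, and so is
$\qf{1,1,2}$ over $\Q{-3}$.
\end{Thm}

\begin{proof}
Let $(m,k)=(1,1)$, $(3,1)$ or $(3,2)$. By Lemma \ref{lem:max}, every
binary lattice lies in a maximal ternary lattice of discriminant $k$. By
Lemma \ref{lem:ternary}, that lattice is $\qf{1,1,k}$.
\end{proof}

\begin{Thm}\label{thm:7}
The lattice $I_3$ is $2$-universal over $\Q{-7}$.
\end{Thm}

\begin{proof}
Let $\ell$ be binary, let $V$ be as in Lemma \ref{lem:max} with $k=1$, and
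let $M\supseteq\ell$ be maximal on $V$. By Lemma \ref{lem:ternary} we may
assume that $M$ has a root $v$ but no unit vector. Then every root $r$ is
primitive in $M=M^\#$, and $r^\perp\cong B(\omega)$ by
\eqref{eq:cofactor} and Lemma \ref{lem:binary}. If $x,y$ is the
corresponding basis of $r^\perp$, then
\[
 x,\qquad y,\qquad x-\omega y,\qquad y-\comega x
\]
are roots. Since $\omega\comega=2$ and $\omega+\comega=1$, these roots
cover the three nonzero classes of $r^\perp$ modulo $\omega$, and also the
three nonzero classes modulo $\comega$.

Let $z$ be a primitive vector of $M$ orthogonal to $\ell$. Modulo
$\comega$, the linear form $H(\,\cdot\,,z)$ vanishes on some nonzero class
of $v^\perp$. So there is a root $r$ with $H(r,z)\in\comega\frakO$, that
is, $H(z,r)=\omega\alpha$ with $\alpha\in\frakO$. As $r$ is primitive in
$M^\#$, some $t\in M$ has $H(t,r)=\alpha$. Then $z-\omega t$ lies in
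$r^\perp$ and not in $\omega M$. Hence $z\equiv s\pmod{\omega M}$ for some
root $s$.

It follows that $H(s,\ell)\subseteq\omega\frakO$. Since $s/\omega$ is a
unit vector, $\ell+\frakO\,(s/\omega)$ is a lattice. A maximal lattice on
$V$ containing it is isometric to $I_3$ by Lemmas \ref{lem:max} and
\ref{lem:ternary}.
\end{proof}


\section{2-Universal Quaternary Hermitian Lattices}\label{sec:quaternary}

The three remaining lattices have the form $I_2\perp B$. We put $k=dB$ and
choose a prime element $\pi$ as follows, where $i=\sqrt{-1}$.
\[
\begin{array}{cccc}
 m & B & k & \pi\\ \hline
 1 & B(1) & 3 & 2+i\\
 2 & B(\pi) & 1 & -1+\omega\\
 11 & B(\pi) & 1 & \omega
\end{array}
\]
In each case $N(\pi)=k+2$, $\pi\nmid\cpi$, and every nonzero class modulo
$\pi$ contains a unit. Let $e,e'$ and $x,y$ be the standard bases of $I_2$
and $B$. For $m=11$ the next lemma is essentially an identity of
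\cite{KP}.

\begin{Lem}\label{lem:Lambda}
The lattice
\[
 \Lambda=\{(\xi_1,\xi_2,\xi_3)\in\qf{1,1,k} :
 \xi_1+\xi_2+\xi_3\equiv0 \!\!\pmod{\pi}\}
\]
is represented by $\qf1\perp B$.
\end{Lem}

\begin{proof}
The basis $(1,-1,0)$, $(1,0,-1)$, $(\pi,0,0)$ of $\Lambda$ has the Gram
matrix
\[
 \begin{pmatrix} 2&1&\cpi\\ 1&k+1&\cpi\\ \pi&\pi&k+2\end{pmatrix}.
\]
So does the triple $(y,\ \cpi x-y,\ x+e)$ if $k=1$, and the triple
$(y,\ x+(1+i)e,\ ix+y+e)$ if $k=3$.
\end{proof}

\begin{Thm}\label{thm:quaternary}
For $m=1,2,11$, the lattice $L=I_2\perp B$ is $2$-universal.
\end{Thm}

\begin{proof}
By Lemmas \ref{lem:max} and \ref{lem:ternary}, a binary lattice $\ell$ is
represented by $\qf1\perp B$ or by $\qf{1,1,k}$. Only the second case
needs an argument. There we have
\begin{equation}\label{eq:forms}
 H(v)=N(\lambda_1(v))+N(\lambda_2(v))+kN(\lambda_3(v))\qquad(v\in\ell)
\end{equation}
with linear forms $\lambda_j$ from $\ell$ to $\frakO$. We may assume that
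no $\lambda_j$ is zero, since $L$ represents $\qf{1,1}$ and, through $e'$
and $e+x$, also $\qf{1,3}$.

\smallskip
\noindent Step 1) \emph{We may assume that no $\lambda_j$ is divisible by
$\pi$.} If $\lambda_j=\pi\mu$, replace it by $\cpi\mu$. This preserves
\eqref{eq:forms} and lowers the power of $\pi$ dividing $\lambda_j$.

\smallskip
\noindent Step 2) \emph{If $k=3$, we may also assume that $\lambda_1$ and
$\lambda_2$ are independent modulo $\pi$.} Let $\Delta$ be their
determinant with respect to a basis of $\ell$.

Suppose that $\Delta\ne0$ and $\pi\mid\Delta$. By Step 1, after
multiplying $\lambda_2$ by a unit we have $\lambda_1+\lambda_2=\pi\mu$.
Replace $\lambda_1,\lambda_2$ by $\lambda_1-i\mu,\ \lambda_2-i\mu$. Their
difference is unchanged and their sum becomes $\cpi\mu$. So
\eqref{eq:forms} is preserved, by the parallelogram law, and $\Delta$ is
multiplied by $\cpi/\pi$. Now return to Step 1, which never raises the
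power of $\pi$ in $\Delta$. After finitely many rounds $\pi\nmid\Delta$.

If $\Delta=0$, we show directly that $\ell\to L$. Here $\lambda_1$ and
$\lambda_2$ are multiples of one primitive form, so $\ell\to\qf{n,3}$ for
some positive integer $n$. Write $n=N(\alpha)+3t$ with
$\alpha\in\{0,1,1+i\}$ and an integer $t\ge0$. By Lagrange's theorem $t$
is a sum of two norms, so $\ell\to\qf{1,3,3,3}$. This is the Gram matrix
of the vectors $e'$, $e+x$, $e-y$, $e-x+y$ of $L$.

\smallskip
\noindent Step 3) Three linear forms in two variables are dependent modulo
$\pi$. By Step 1 a nontrivial relation involves at least two of them. By
Step 2 it involves $\lambda_3$ if $k=3$. We are free to multiply the forms
by units, and to permute those with equal coefficients in
\eqref{eq:forms}. So we may assume that
\[
 \lambda_1+\lambda_2+\lambda_3\equiv0\quad\text{or}\quad
 \lambda_1+\lambda_3\equiv0\pmod{\pi} .
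\]
In the first case $(\lambda_1,\lambda_2,\lambda_3)$ embeds $\ell$ in
$\Lambda$. In the second case $(\lambda_1,0,\lambda_3)$ takes values in
$\Lambda$, and together with $\lambda_2$ it embeds $\ell$ in
$\qf1\perp\Lambda$. In both cases $\ell\to\qf1\perp\Lambda\to L$ by Lemma
\ref{lem:Lambda}.
\end{proof}

A lattice that represents a $2$-universal lattice is itself $2$-universal.
So Theorems \ref{thm:necessary}--\ref{thm:quaternary} prove the Main
Theorem.

\begin{Rmk}\label{rmk:gaps}\upshape
For $m=1$ and $m=2$, Theorem \ref{thm:quaternary} replaces arguments that
are incomplete in the arXiv version of \cite{KP}, the version we have
consulted.

For $m=1$ it is asserted there that $I_2\perp A$ represents the sublattice
of $\qf{1,1,3}$ on which $H(v)$ is even. The Gram entry given as $1+i$
should be $1+3i$, and the assertion fails. Indeed, by (F2) and (F3) the
roots $(1,-1,0)$ and $(1+i,0,0)$ would have to map into $I_2$. The image
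of $(1,0,1)$ would then have a component $u\in A$ with $H(u)=3$, whereas
$H(u)$ is even for all $u\in A$.

For $m=2$ it is asserted that every binary lattice is represented by the
genus of $\qf{1,1,2}$. But a ternary lattice of discriminant $2$
containing $B$ is $B\perp\qf2$ by (F1). All its values $H(v)$ are even, so
it is not in that genus.
\end{Rmk}


\section{Finiteness Theorem for 2-Universality}\label{sec:finite}

The criteria of \cite{KP} for lattices of arbitrary rank need no further
computation.

\begin{Thm}
Let $m=1,2,3$ or $11$, and let $C$ be $A$, $B(-1+\omega)$, $\qf{1,2}$ or
$B(\omega)$ respectively. A lattice $L$ over $\Q{-m}$ is $2$-universal as
soon as it represents $I_2$ and $C$.
\end{Thm}

\begin{proof}
Follow the proof of Theorem \ref{thm:necessary} without the bound on the
rank. For $m=2,11$ it gives $I_2\perp C\to L$. For $m=3$ it gives
$I_3\to L$ or $\qf{1,1,2}\to L$. For $m=1$ it gives $I_3\to L$ or
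$I_2\perp A\to L$. Now apply Theorems \ref{thm:13} and
\ref{thm:quaternary}.
\end{proof}


\end{document}
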